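\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mbox{\sc opt}}
\newcommand{\alg}{\mbox{\sc alg}}
\newcommand{\SF}{\textsc{Steiner Forest}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\sd}{\,\Delta\,}

\title{On Stable Approximation Algorithms for Steiner Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a set of pairs of points in a metric space. \SF{} asks for a shortest graph that connects the two points of every pair. We study the dynamic problem, in which $D$ undergoes $n$ updates, and call an algorithm $k$-stable if it changes at most $k$ edges per update. For Steiner trees, a constant approximation ratio can be maintained with $O(1)$ changes per insertion, and with $O(1)$ amortized changes if there are also deletions. It has been open whether these results extend to \SF. We show that neither does. Any $k$-stable $\rho$-approximation algorithm has $k=\Omega(n^{1/2^{O(\rho)}})$, even if the points lie on a line and there are only insertions. With deletions, the same bound holds for the amortized number of changes. Randomized algorithms also need polynomially many changes.

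We complement this with two algorithms for arbitrary metrics. For any fixed $\eps>0$, there is an $O(n^{\eps})$-stable $O(1/\eps)$-approximation algorithm for insertions and deletions. For insertions only, there is an $O(q)$-approximation algorithm with $O(\log^{(q)} n)$ amortized changes, where $\log^{(q)}$ is the $q$-times iterated logarithm. This improves the $O(\log n)$ bound of Long, Mahabadi, Sarkar and Tarnawski (2026).
\end{abstract}

\section{Introduction}

\paragraph{Dynamic Steiner Forest.}
Let $D$ be a set of \emph{demands}, each of which is a pair of points in a metric space. A solution to \SF{} is a graph $G$ on points of the space in which the two points of every demand are connected. The length of an edge is the distance between its endpoints, and the goal is to minimize the total length $\|G\|$. We identify a graph with its set of edges. The minimum length is denoted by $\opt(D)$. If all demands share a point, we obtain the Steiner tree problem.

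In the dynamic problem, $D$ is initially empty and undergoes at most $n$ updates, each inserting or deleting one demand. Let $D(t)$ be the set of demands and $G(t)$ the solution of an algorithm \alg{} after update~$t$. Using the terminology of~\cite{BS24}, we call \alg{} a \emph{$k$-stable $\rho$-approximation algorithm} if $|G(t-1)\sd G(t)|\le k$ and $\|G(t)\|\le\rho\cdot\opt(D(t))$ for all~$t$. Stability is also known as worst-case recourse. We say that \alg{} has \emph{amortized stability}~$k$ if it makes at most $kn$ changes in total. For a randomized algorithm, all these bounds are required only in expectation, on every fixed update sequence.

The Steiner tree case was introduced by Imase and Waxman~\cite{IW91} and is well understood. For insertions, Megow \emph{et al.}~\cite{MSVW16} obtained a constant ratio with constant amortized stability, and Gu, Gupta and Kumar~\cite{GGK16} gave an $O(1)$-stable $O(1)$-approximation algorithm. Gupta and Kumar~\cite{GK14} obtained a constant ratio with constant amortized stability under both insertions and deletions.

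Much less is known about \SF. If there are only insertions and edges are never removed, the best possible ratio is $\Theta(\log n)$~\cite{BC97,IW91}. Gro{\ss} \emph{et al.}~\cite{G18} named the dynamic problem, which they described as wide open, as a motivation for their local-search algorithm. Recently, Long \emph{et al.}~\cite{LMST26} gave the first constant-factor algorithm with low recourse. It handles insertions with amortized stability $O(\log n)$. More generally, they obtain ratio $O((\log n)/\lambda)$ with amortized stability $O(\lambda)$, for $1\le\lambda\le\log n$. We are not aware of any lower bound that separates forests from trees in this model.

We prove that the results of~\cite{GGK16} and~\cite{GK14} have no analogue for \SF. For every constant $\rho$, a $\rho$-approximation algorithm needs stability $n^{\Omega(1)}$ under insertions, and amortized stability $n^{\Omega(1)}$ under insertions and deletions. This holds on the real line, and for randomized algorithms that may use unlimited time and arbitrary Steiner points.

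Our proof resembles the argument by which De~Berg and Sadhukhan~\cite[Section~3]{BS24} rule out a stable approximation scheme for covering points by segments. Their adversary inspects the current solution and makes insertions that force a migration to a different kind of solution. They then consider the first moment at which the migration passes a threshold. By stability, part of the old solution is still in place, and it overlaps wastefully with the new one. This gives a lower bound of $1+\eps^*$ for one small constant~$\eps^*$. We show that for \SF{} our argument can be applied to its own output: the instance that traps the algorithm is used to force the next migration, and the losses add up. In~\cite{BS24} the overlap comes from an expander; here it comes from a separation of length scales. The recursion is similar in spirit to lower bounds for nested rent-or-buy problems, such as Meyerson's parking permit problem~\cite{M05}.

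\paragraph{Upper bounds.}
We also show that polynomial stability is sufficient. For every integer $q\ge1$ and every metric, we give an $O(qn^{1/q})$-stable $O(q)$-approximation algorithm for insertions and deletions. Thus, in both settings above, a constant ratio is possible with stability $O(n^{\eps})$ for every fixed $\eps>0$, and impossible with stability $n^{o(1)}$.

The one setting to which our lower bound does not apply is amortized stability under insertions only. There we improve on Long \emph{et al.}: we obtain ratio $O(q)$ with amortized stability $O(\log^{(q)}n)$, and in particular ratio $O(\log^* n)$ with constant amortized stability. We do not determine whether both quantities can be constant in that setting. We also leave open how the optimal exponent in the polynomial bounds depends on~$\rho$.

\section{Non-existence of $O(1)$-Stable $O(1)$-Approximations for \SF}
\label{sec:lower}

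In this section all demands lie in $[0,1]$, and we identify a demand with the interval between its points. Note that edges are joined only at common endpoints, even if they overlap on the line. We write $|X|$ for the measure of $X\subset\mathbb{R}$, we ignore sets of measure zero, and we put $x_+:=\max(x,0)$. If $U$ is the union of the demands in $D$, then $\opt(D)\le|U|\le1$: it suffices to join consecutive endpoints within each connected part of~$U$.

\paragraph{Proof overview.}
We insert demands in rounds, and their length grows by a large factor from one round to the next. A round therefore has so few insertions that \alg{} can touch only a negligible part of the short components left by earlier rounds. This leaves \alg{} with a choice. It can join short components into long ones right away, paying for gaps that may never be needed. Or it can leave them alone, and pay again when a longer demand passes over them.

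We present copies of a hard instance, at larger and larger scales, until the first moment at which long components cover most of the line. At that moment \alg{} pays for the long components as well as for the abandoned short ones. If the moment does not come soon, the abandoned components alone are expensive. Either way we obtain an instance that is harder by an additive constant.

We first carry out this argument in a game that does not mention graphs. We then show that a stable algorithm yields a good player for the game.

\paragraph{The rounding game.}
Fix an even integer $B\ge2$ and a number of rounds~$h$. For $0\le t\le h$, let $\ell_t:=B^{t-h}$, and partition $[0,1]$ into closed intervals of length $\ell_t$, called \emph{$t$-cells}. Let $v_0:=0$. In round $t=1,\dots,h$, the adversary \emph{requests} a union $U_t$ of $t$-cells, possibly empty. The player then \emph{answers} with a function $v_t:[0,1]\to[0,1]$ that is constant on every $t$-cell. Define
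\[
\hat v_t:=\max(v_{t-1},\mathbf{1}_{U_t})\qquad\text{and}\qquad w_t:=(\hat v_t-v_t)_+ .
\]
The player is \emph{integral} if all answers take values in $\{0,1\}$. One should think of $v_t(x)$ as the probability that $x$ is covered by a long component, and of $w_t$ as the coverage abandoned in round~$t$.

The \emph{score} of a cell $C$ over rounds $s+1,\dots,t$ is
\[
\int_C (w_{s+1}+\dots+w_t+v_t).
\]
Since $w_t+v_t\ge\hat v_t\ge v_{t-1}$, the score is non-decreasing in~$t$.

\begin{definition}
An \emph{$(r,c,g)$-strategy} is a rule for the adversary with the following property, for all $B$ and~$h$. Given an $(s+g)$-cell $C$ and an arbitrary answer $v_s$, it makes requests inside $C$ in rounds $s+1,\dots,s+g$, based only on the answers inside~$C$. The score of $C$ over these rounds is then at least
\[
r\cdot|U_{s+1}\cup\dots\cup U_{s+g}|+c\cdot|C|.
\]
\end{definition}

A strategy can be run in many cells simultaneously. Requesting all of $C$ in a single round gives score at least $|C|$, so there is a $(\frac34,\frac14,1)$-strategy. Our goal is to increase $r$ while keeping $c$ fixed.

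\paragraph{Stages.}
Suppose we have an $(r,c,g)$-strategy. A \emph{stage} consists of $g+1$ consecutive rounds $s+1,\dots,s+g+1$, and its \emph{top cells} are the $(s+g+1)$-cells. In each top cell $Q$ the adversary does one of two things. It can \emph{wait}, requesting nothing in $Q$ during the stage. Or it can \emph{attack}: it runs the strategy in exactly half of the $(s+g)$-cells of $Q$, and requests nothing in the last round.

We measure progress by the \emph{movement}
\[
\mov(Q):=\frac12\sum_{t}\int_Q\big(|\hat v_t-v_{t-1}|+|v_t-\hat v_t|\big),
\]
where $t$ ranges over the rounds of the stage. Using $\hat v_t\ge v_{t-1}$ and $|x|/2=x_+-x/2$, we get
\begin{equation}\label{eq:mov}
\mov(Q)=\sum_t\int_Q w_t+\frac12\int_Q(v_{s+g+1}-v_s).
\end{equation}

\begin{lemma}\label{lem:stage}
Let $y$ be the average of $v_s$ on a top cell $Q$, and let $z$ be the value of $v_{s+g+1}$ on~$Q$.
\begin{enumerate}
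\item[(i)] We have $\mov(Q)\ge\frac12\int_Q|v_s-z|$.
\item[(ii)] If the adversary attacks $Q$, and the union of its requests in $Q$ during the stage has measure~$u$, then $\mov(Q)\ge ru+(c-y)|Q|/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(i) is the triangle inequality. For part~(ii), let $P$ be the union of the cells in which the strategy is run, so $|P|=|Q|/2$. Their scores do not decrease in the last round. Hence
\[
\sum_t\int_P w_t+z|Q|/2\ \ge\ ru+c|Q|/2 .
\]
By~\eqref{eq:mov} we have $\mov(Q)\ge\sum_t\int_P w_t+(z-y)|Q|/2$, and the claim follows.
\end{proof}

Now suppose that several consecutive stages are played inside a cell $C$, and rescale the measure so that $|C|=1$. Let $y_0$ be the average of the answer on $C$ before the first stage, and $y_i$ the average after stage~$i$. Let $u_i$ be the measure of the union of the requests of stage~$i$, and let $\mov_i$ be the total movement of its top cells in~$C$. Finally, let $S_i$ be the score of $C$ over the first $i$ stages. Summing~\eqref{eq:mov} gives
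\begin{equation}\label{eq:score}
S_i=\sum_{j\le i}\mov_j+\frac{y_0+y_i}{2}\ \ge\ \sum_{j\le i}\mov_j+\frac{y_i}{2}.
\end{equation}
Attacks already earn the ratio $r$ from the movement alone. The term $y_i/2$ is therefore a surplus, which we collect when $y_i$ first becomes large.

\begin{lemma}\label{lem:integral}
For every $\rho\ge1$, there is a $(\rho,\frac14,g)$-strategy against integral players with $g=2^{O(\rho)}$.
\end{lemma}
\begin{proof}
We turn an $(r,\frac14,g)$-strategy into an $(r+\frac18,\frac14,24(g+1))$-strategy. Doing so $\lceil 8\rho\rceil$ times, starting from the $(\frac34,\frac14,1)$-strategy, proves the lemma.

Divide the $24(g+1)$ rounds into 24 stages. In each stage, attack the top cells with $y\le\frac18$ and wait in the others. By Lemma~\ref{lem:stage}(ii), an attacked cell has $\mov(Q)\ge ru+|Q|/16$. By Lemma~\ref{lem:stage}(i), any other top cell with $z=0$ has $\mov(Q)\ge y|Q|/2\ge|Q|/16$. As the player is integral, the top cells of stage $i$ with $z=0$ have total measure $1-y_i$. Movement is never negative, so
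\[
\mov_i\ \ge\ ru_i+(1-y_i)/16 .
\]
Let $i^*\ge1$ be the first stage with $y_{i^*}\ge\frac34$. If $i^*$ exists, we request nothing after that stage, and~\eqref{eq:score} gives $S_{24}\ge S_{i^*}\ge r\sum_i u_i+\frac38$. If it does not exist, then~\eqref{eq:score} gives $S_{24}\ge r\sum_i u_i+\frac{24}{64}$, which is the same bound.

The union $U$ of all requests satisfies $|U|\le\sum_i u_i$ and $|U|\le1$. Hence $S_{24}\ge(r+\frac18)|U|+\frac14$.
\end{proof}

For randomized algorithms we need the following variant, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:fractional}
Let $\rho\ge1$ and $c:=e^{-12\rho}/16$. There is a $(\rho,c,g)$-strategy against arbitrary players with $g=2^{2^{O(\rho)}}$.
\end{lemma}

\paragraph{From graphs to the game.}
Fix a parameter $A$ with $1\le A\le B$, and let $\mu_t:=A\ell_t$. The \emph{span} of a connected graph on the line is the smallest interval containing its vertices. The span is covered by the edges of the graph, so its length is at most the length of the graph.

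Let $G$ be any graph on the line. A component of $G$ is \emph{$t$-small} if its span is shorter than $\mu_t$, and \emph{$t$-large} otherwise. If we delete all edges of length at least $\mu_t$ from the $t$-large components, they fall apart into connected graphs, possibly single vertices, which we call \emph{$t$-pieces}. There are at most $\|G\|/\mu_t$ large components and at most $\|G\|/\mu_t$ deleted edges. Hence there are at most $2\|G\|/\mu_t$ pieces. Define
\begin{itemize}
\item $a_t(G)$ to be the sum of the lengths of the spans of the $t$-small components;
\item $L_t(G)$ to be the union of the $t$-cells that are contained in the span of a $t$-piece.
\end{itemize}
These two quantities refer to different components, so
\begin{equation}\label{eq:length}
\|G\|\ \ge\ a_t(G)+|L_t(G)| .
\end{equation}
The next lemma says that abandoned coverage reappears as new small components.

\begin{lemma}\label{lem:graph}
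Let $G,G'$ be graphs, and let $U$ be the union of a set of $t$-cells, each of which has its two endpoints connected in~$G'$. Then
\[
\big|(L_{t-1}(G)\cup U)\setminus L_t(G')\big|\ \le\ a_t(G')-a_{t-1}(G)+3\mu_{t-1}|G\sd G'|+8\|G'\|/A .
\]
If $G$ is empty, the term $3\mu_{t-1}|G\sd G'|$ can be omitted.
\end{lemma}
\begin{proof}
Let $m:=|G\sd G'|$. Call a $(t-1)$-small component of $G$ \emph{intact} if it contains no endpoint of an edge of $G\sd G'$. All but at most $2m$ of the $(t-1)$-small components are intact, and every intact component is also a $t$-small component of~$G'$. Let $X$ be the union of the spans of the remaining $t$-small components of~$G'$. Then
\begin{equation}\label{eq:X}
a_t(G')\ \ge\ a_{t-1}(G)-2m\mu_{t-1}+|X| .
\end{equation}

Call a $t$-cell \emph{cut} if it contains an endpoint of the span of a $t$-piece of~$G'$. Each piece cuts at most four cells, so the cut cells have total length at most $8\|G'\|\ell_t/\mu_t=8\|G'\|/A$. A cell that meets the span of a piece and is not cut is contained in that span, and thus in $L_t(G')$.

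Consider a point $x\in L_{t-1}(G)$. It lies on an edge $e$ that is shorter than $\mu_{t-1}$ and belongs to a $(t-1)$-large component of~$G$. The points for which $e\notin G'$ have measure at most $m\mu_{t-1}$. If $e\in G'$, then its component in $G'$ is not an intact one. If that component is $t$-small, then $x\in X$. Otherwise $e$ belongs to a $t$-piece, so $x$ lies in $L_t(G')$ or in a cut cell.

Next consider a cell of $U$. The component of $G'$ that contains its endpoints has a span of length at least $\ell_t\ge\mu_{t-1}$, so it is not an intact one. If it is $t$-small, the cell lies in~$X$. Otherwise each endpoint of the cell belongs to a $t$-piece, so the cell lies in $L_t(G')$ or is cut.

The set in the lemma therefore has measure at most $|X|+m\mu_{t-1}+8\|G'\|/A$, and~\eqref{eq:X} gives the bound. Both terms involving $m$ count components or edges of $G$, so they vanish if $G$ is empty.
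\end{proof}

\paragraph{The update sequence.}
Let $\rho,k\ge1$, and let \alg{} be a $\rho$-approximation algorithm for sequences of at most $n$ updates. We assume one of the following.
\begin{enumerate}
\item[(a)] \alg{} handles insertions and is $k$-stable.
\item[(b)] \alg{} handles insertions and deletions and has amortized stability~$k$.
\end{enumerate}
Take a $(\rho,c,h)$-strategy, from Lemma~\ref{lem:integral} if \alg{} is deterministic and from Lemma~\ref{lem:fractional} otherwise. We run it in the $h$-cell $[0,1]$. Set
\[
A:=32\rho h/c,\qquad B:=2\lceil 24h^2kA/c\rceil,\qquad M_t:=4hk/\ell_t .
\]
The procedure below records a solution $G_t$ of \alg{} for each round~$t$. It gives the strategy the answer
\[
v_t(x):=\Pr[x\in L_t(G_t)],
\]
which is integral if \alg{} is deterministic. If \alg{} makes too many changes, the procedure withdraws a round and tries again. Its decisions depend only on probabilities and expectations, so it produces a fixed update sequence even if \alg{} is randomized.

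\begin{algorithm}[H]
\caption{\textsc{Adversary}}
\begin{algorithmic}[1]
\State $\rhd$ $G$ always denotes the current solution of \alg
\State $t\gets0$; \ $G_0\gets\emptyset$
\While{$t<h$}
  \State $t\gets t+1$
  \State Let $U_t$ be the request of the strategy after the answers $v_1,\dots,v_{t-1}$.
  \State Insert every $t$-cell of $U_t$ as a demand.
  \While{$t\ge2$ and $\E|G_{t-1}\sd G|>M_t$} \label{step:test}
    \State Delete the demands of round $t$; \ $t\gets t-1$ \hfill $\rhd$ a \emph{retreat}
  \EndWhile
  \State $G_t\gets G$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:terminates}
If $n\ge B^h$, then \textsc{Adversary} terminates after fewer than $n$ updates. In case~(a) it makes no deletions.
\end{lemma}
\begin{proof}
Round $t$ has at most $1/\ell_t$ demands. In case~(a), inserting them causes at most $k/\ell_t\le M_t$ expected changes, so there is no retreat.

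In either case, consider the execution up to any moment at which at most $n$ updates have been made. The expected number of changes so far is at most~$kn$. Charge a retreat from round $t$ to the period between the recording of $G_{t-1}$ and the test in Step~\ref{step:test} that caused the retreat. This period contains more than $M_t$ expected changes. The periods for a fixed $t$ are disjoint, because $G_{t-1}$ is recorded anew before round $t$ is entered again. Hence there are at most $kn/M_t$ retreats from round~$t$, and the number of updates so far is at most
\[
\sum_{t=1}^h\Big(\frac{2kn}{M_t}+1\Big)\frac1{\ell_t}\ \le\ \frac n2+2B^{h-1}\ <\ n .
\]
Thus the number of updates never reaches~$n$. The number of retreats is then finite, so the procedure terminates.
\end{proof}

\begin{lemma}\label{lem:bound}
We have $n<B^h$.
\end{lemma}
\begin{proof}
Suppose that $n\ge B^h$, and consider the final values of $U_1,G_1,\dots,U_h,G_h$. A record is overwritten only after all later rounds have been withdrawn. These values therefore describe a play in which the adversary follows the strategy. Let $U:=\bigcup_t U_t$. The score of the play is at least $\rho|U|+c$, and $G_h$ is the solution of \alg{} for a set of demands with union~$U$.

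By the definition of the answers,
\[
\int w_t\ \le\ \E\big|(L_{t-1}(G_{t-1})\cup U_t)\setminus L_t(G_t)\big| .
\]
We bound the right-hand side by Lemma~\ref{lem:graph}. For $t\ge2$ we have
\[
3\mu_{t-1}\E|G_{t-1}\sd G_t|\ \le\ 3\mu_{t-1}M_t\ =\ 12hkA/B\ \le\ c/(4h),
\]
and for $t=1$ this term is absent. Since the optimum never exceeds~1, we also have $8\,\E\|G_t\|/A\le8\rho/A=c/(4h)$. Summing over all rounds and applying~\eqref{eq:length}, we obtain
\[
\rho|U|+c\ \le\ \sum_{t=1}^h\int w_t+\int v_h\ \le\ \E\,a_h(G_h)+\frac c2+\E|L_h(G_h)|\ \le\ \E\|G_h\|+\frac c2 .
\]
Hence $\E\|G_h\|>\rho|U|$, which contradicts the approximation ratio of \alg.
\end{proof}

For deterministic algorithms we have $h=2^{O(\rho)}$ and $B=2^{O(\rho)}k$, so Lemma~\ref{lem:bound} gives $\log n\le2^{O(\rho)}\log(2k)$. For randomized algorithms the same holds with $2^{2^{O(\rho)}}$ in place of $2^{O(\rho)}$. We have proved the following theorem.

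\begin{theorem}\label{thm:lower}
There is an absolute constant $\gamma$ such that the following holds for all $\rho,k\ge1$ and all~$n$. Consider a $\rho$-approximation algorithm for \SF{} on the real line that is $k$-stable under insertions, or that has amortized stability $k$ under insertions and deletions. If it is deterministic, then
\[
k\ \ge\ \tfrac12\, n^{1/2^{\gamma\rho}} .
\]
If it is randomized, then $k\ge\frac12\, n^{1/2^{2^{\gamma\rho}}}$.
\end{theorem}

\begin{corollary}
In both settings, every algorithm with $k=n^{o(1)}$ has an unbounded approximation ratio. If $k$ is polylogarithmic in $n$, the ratio is $\Omega(\log\log n)$ for deterministic algorithms and $\Omega(\log\log\log n)$ for randomized algorithms.
\end{corollary}

\section{Approximation Algorithms for Dynamic \SF}
\label{sec:upper}

We now consider arbitrary metrics. Our algorithms are deterministic and run in polynomial time. Their vertices are points of demands that have been inserted at some time. Both output a union of several graphs, and it suffices to bound the lengths and the changes of these graphs separately.

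We use the following classical result~\cite{AKR95,GW95}. Given demands in an edge-weighted graph, one can compute in polynomial time a forest that connects them and whose length is at most twice the value of the \emph{cut relaxation}. This relaxation minimizes the length of a non-negative edge vector $x$, subject to $x(\delta(S))\ge1$ for every vertex set $S$ that separates a demand. Here $\delta(S)$ is the set of edges leaving~$S$. The next lemma follows by threshold rounding, as in~\cite{BGSW93}.

\begin{lemma}\label{lem:outliers}
Given a set $D$ of demands and an integer $m\ge0$, one can compute in polynomial time a forest $F(D,m)$ with at most $2|D|$ edges that connects all but at most $2m$ demands of~$D$. It satisfies $\|F(D,m)\|\le8\cdot\opt(D\setminus X)$ for every $X\subseteq D$ with $|X|\le m$.
\end{lemma}
\begin{proof}
Work in the complete graph on the points of~$D$. Add a variable $y_p\ge0$ for each demand $p$, require $\sum_p y_p\le m$, and relax the constraints for $p$ to $x(\delta(S))+y_p\ge1$. Shortcutting an Euler tour of each tree of an optimal solution for $D\setminus X$ shows that this linear program has value at most $2\cdot\opt(D\setminus X)$. It can be solved in polynomial time, using minimum cuts for separation.

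Discard the at most $2m$ demands with $y_p>\frac12$. Then $2x$ is feasible for the cut relaxation of the remaining demands, and we apply the result above.
\end{proof}

\paragraph{Insertions and deletions.}
Our first algorithm rebuilds forests in the background, in the manner of Overmars and Van Leeuwen~\cite{OL81}. Each forest leaves out a few demands, so that it remains cheap whichever demands are deleted during its lifetime. A hierarchy with geometrically decreasing slack was also used for $k$-median by Bhattacharya \emph{et al.}~\cite{BCGLP24}.

Let $n\ge2$ and $b:=\lceil n^{1/q}\rceil$, and put $D(t):=\emptyset$ for $t\le0$. For $0\le i<q$, a \emph{window of level $i$} is a set of times $W=\{w,\dots,w+b^i-1\}$, where $w\ge0$ is a multiple of~$b^i$. Its \emph{ancestors} are the windows of higher levels that contain it. At time $s(W):=w-b^i$ we compute
\[
F_W:=F(D_W,3b^i),
\]
where $D_W$ consists of the demands of $D(s(W))$ that are not connected by the forest of any ancestor of~$W$. This is well defined, because the forests of the ancestors are computed earlier.

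We insert the edges of $F_W$ at an even rate during the $b^i$ updates following time $s(W)$. We keep them throughout $W$, and we remove them at an even rate during the $b^i$ updates following~$W$. In addition, at each time $t$ we use a direct edge for every demand that is not connected by the forest of any window containing~$t$.

\begin{theorem}\label{thm:stable}
For every integer $q\ge1$, there is an $O(qn^{1/q})$-stable $(24q+7)$-approximation algorithm for \SF{} under insertions and deletions.
\end{theorem}
\begin{proof}
The solution is feasible by construction. We claim that $|D_W|\le8b^{i+1}$ for every window $W$ of level~$i$. For $i=q-1$ this follows from $n\le b^q$. Otherwise, let $W'$ be the ancestor of level $i+1$. At most $2b^{i+1}$ demands of $D_W$ were inserted after time $s(W')$. The others belong to $D_{W'}$ and are not connected by $F_{W'}$, so there are at most $6b^{i+1}$ of them. This proves the claim.

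Thus $F_W$ has at most $16b^{i+1}$ edges, and each level causes at most $32b$ changes per update. At time $t$, at most six demands of $D(t-1)$ and one new demand need a direct edge. The stability is therefore at most $32qb+14$.

If an edge of $F_W$ is present at time $t$, then $t-s(W)<3b^i$, and so $|D_W\setminus D(t)|\le3b^i$. Lemma~\ref{lem:outliers} gives $\|F_W\|\le8\cdot\opt(D(t))$. At any time, at most three forests per level have edges present. Each direct edge has length at most $\opt(D(t))$, and the ratio follows.
\end{proof}

\paragraph{Insertions only.}
Let $\log^{(q)}$ be the $q$-fold iterate of $x\mapsto\max(1,\log_2x)$. For now, assume we are given a power of two $N$ and a number $Z>0$ such that at most $N$ demands will arrive and their optimum is at most~$Z$. Fix an optimal forest $F^*$ for all of these demands.

We first replace the demands by \emph{links}, of which only few are long. For this we use nets, as is common for the online problem~\cite{BC97}. For $0\le i\le\log_2N$, let $r_i:=2^iZ/N$, and maintain a point set $Y_i$ that is initially empty. A new demand $\{p,p'\}$ is processed as follows.
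\begin{enumerate}
\item If its length is less than $r_0$, buy the edge $pp'$ and stop. Otherwise, let $j$ be the largest index such that its length is at least~$r_j$.
\item For each $i\le j$, add $p$ to $Y_i$ unless $Y_i$ has a point within distance $r_i$ of~$p$. Let $p_i$ be a point of $Y_i$ within distance $r_i$ of~$p$. Then do the same for $p'$, obtaining~$p'_i$.
\item Buy the edges $pp_0$ and $p'p'_0$. For each $i<j$, create the links $p_ip_{i+1}$ and $p'_ip'_{i+1}$ of level~$i$. Create the link $p_jp'_j$ of level~$j$. Skip any link whose endpoints coincide or are already connected by links of the same level.
\end{enumerate}
We buy at most $2N$ edges, of total length at most $2Z$, and keep them. Together with any graph that connects the endpoints of every link, they form a feasible solution.

\begin{lemma}\label{lem:links}
There are at most $3N/2^i$ links of level $i$, and their total length is at most~$12Z$. The set of all links, viewed as a set of demands, has optimum at most~$5Z$.
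\end{lemma}
\begin{proof}
Every point of $Y_i$ belongs to a demand of length at least $r_i$, so it lies in a tree of $F^*$ of length at least~$r_i$. The points of $Y_i$ are more than $r_i$ apart. By considering an Euler tour, a tree containing $m\ge2$ of them has length at least $mr_i/2$. Hence $|Y_i|\le2Z/r_i=2N/2^i$. The links of level $i$ form a forest on $Y_i\cup Y_{i+1}$, and each has length at most $4r_i$. This proves the first statement.

Both endpoints of a link of level $i$ lie in trees of $F^*$ of length at least $r_i$, which is at least a quarter of the length of the link. Contract the trees of $F^*$, take a spanning forest of the links, and root each of its components. Charging each chosen link to the tree at its child end shows that the chosen links have total length at most~$4Z$. Together with $F^*$, they connect the endpoints of all links.
\end{proof}

Next we group the levels into blocks. Let $\lambda:=\log^{(q)}N$, and define
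\[
\beta_0:=0,\qquad \beta_{s+1}:=\beta_s+\lceil\lambda\,2^{\beta_s/2}\rceil .
\]
Block $s$ consists of the levels $i$ with $\beta_s\le i<\beta_{s+1}$. Each block has its own graph, to which every new link of the block is added as an edge. Whenever the length added since the last rebuild exceeds $Z$, we rebuild this graph: we replace it by $F(\Lambda,0)$, where $\Lambda$ is the current set of links of the block.

\begin{lemma}\label{lem:blocks}
The solution always has length $O(qZ)$, and the total number of changes is $O(\lambda N)$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:outliers} and~\ref{lem:links}, the graph of a block has length at most~$41Z$. We have $\beta_8\ge\max(8,\lambda)$. For $\beta_s\ge8$ we have $\beta_{s+1}\ge2^{\beta_s/2}\ge2\beta_s$, and hence $\beta_{s+2}\ge2^{\beta_s}$. Thus $\beta_{2q+8}\ge N$, so at most $2q+8$ blocks contain links. This proves the bound on the length.

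By Lemma~\ref{lem:links}, block $s$ has at most $6N/2^{\beta_s}$ links and is rebuilt at most $12(\beta_{s+1}-\beta_s)\le24\lambda2^{\beta_s/2}$ times. A rebuild inserts at most $12N/2^{\beta_s}$ edges. The total number of edge insertions is therefore
\[
O(N)+O(\lambda N)\sum_s2^{-\beta_s/2}=O(\lambda N),
\]
and there are no more removals than insertions.
\end{proof}

It remains to remove the assumption that $N$ and $Z$ are given. We divide the insertions into phases. Let $f(t):=\|F(D(t),0)\|$, so that $\opt(D(t))\le f(t)\le8\cdot\opt(D(t))$. A new phase starts with the first demand, and with every later demand for which $f(t)$ exceeds the current value of~$Z$. At the start of a phase we set $Z:=2f(t)$.

Each phase handles only its own demands, and its final graph is kept forever. The value of $Z$ more than doubles between phases, and it never exceeds $16\cdot\opt(D(t))$. By Lemma~\ref{lem:blocks}, the total length is thus $O(q)\cdot\opt(D(t))$.

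Within a phase we start with $N=1$. When the number of demands of the phase exceeds $N$, we double $N$ and rerun the algorithm on these demands. The values of $N$ grow geometrically, so a phase with $n'$ demands causes $O(n'\log^{(q)}n)$ changes. All hidden constants are independent of~$q$, and we obtain the following theorem.

\begin{theorem}\label{thm:amortized}
For every integer $q\ge1$, there is an $O(q)$-approximation algorithm for \SF{} under insertions with amortized stability $O(\log^{(q)}n)$. In particular, there is an $O(\log^*n)$-approximation algorithm with amortized stability~$O(1)$.
\end{theorem}

\appendix
\section{The game against arbitrary players}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:fractional}]
Let $\frac34\le r\le\rho$. We turn an $(r,c,g)$-strategy into an $(r+c,\,c,\,\lceil2/c\rceil(g+1))$-strategy. Starting from the $(\frac34,\frac14,1)$-strategy, at most $\lceil\rho/c\rceil$ such steps prove the lemma.

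We play up to $\lceil2/c\rceil$ stages in a cell $C$ with $|C|=1$, using the notation of~\eqref{eq:score}. Let $U$ denote the union of the requests so far. We stop making requests after the first stage $i\ge0$ with $S_i\ge r|U|+2c$. This suffices, because $r|U|+2c\ge(r+c)|U|+c$ and the score does not decrease. We must show that such a stage exists.

We first describe stage $i$, assuming that $y_{i-1}\le\frac14$. Let $v_s$ be the answer before the stage. For a top cell $Q$, let $y$ be the average of $v_s$ on $Q$, and let $\eta$ be the average of $(v_s-y)_+$ on~$Q$. Note that $\eta$ is also the average of $(y-v_s)_+$. There are three cases.
\begin{itemize}
\item If $y>2y_{i-1}$, we wait. These cells cover at most half of~$C$. All other cells have $y\le\frac12$.
\item If $y\le2y_{i-1}$ and $\eta\ge c/4$, we wait. For every constant $z$ we have $\int_Q|v_s-z|\ge\eta|Q|$, so Lemma~\ref{lem:stage}(i) gives $\mov(Q)\ge c|Q|/8$.
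\item If $y\le2y_{i-1}$ and $\eta<c/4$, we attack, but we give the strategy the modified answers $\varphi\circ v_t$, where $\varphi(x):=(x-y)_+/(1-y)$. The map $\varphi$ is monotone, fixes 0 and~1, and is $1/(1-y)$-Lipschitz. Hence the modified answers have movement at most $\mov(Q)/(1-y)$. Their initial average is $\eta/(1-y)$, so Lemma~\ref{lem:stage}(ii) gives
\[
\mov(Q)\ \ge\ (1-y)ru+\big((1-y)c-\eta\big)|Q|/2\ \ge\ (1-2y_{i-1})ru+c|Q|/8 .
\]
\end{itemize}
Summing over the top cells yields
\[
\mov_i\ \ge\ (1-2y_{i-1})ru_i+c/16 .
\]

Define $T_i:=\sum_{j\le i}u_j$ and $R_i:=2c+2r\sum_{j\le i}y_{j-1}u_j$. Suppose that $y_0,\dots,y_{i-1}\le\frac14$ and that we have not stopped after stage~$i$. Then $S_i<r\min(T_i,1)+2c$. Comparing this with~\eqref{eq:score} gives
\begin{equation}\label{eq:gronwall}
\frac{y_i}{2}+r(T_i-1)_++\frac{ic}{16}\ <\ R_i .
\end{equation}

We claim that, as long as we have not stopped, we have $y_i\le\frac14$, $T_i\le2$ and $R_i\le\frac18$. For $i=0$ this follows from~\eqref{eq:gronwall}, since $R_0=2c$. Let $i\ge1$, and assume the claim for all earlier stages. For $1\le j\le i$, Inequality~\eqref{eq:gronwall} gives $y_{j-1}<2R_{j-1}$, and so $R_j\le(1+4ru_j)R_{j-1}$. Since $T_i\le T_{i-1}+1\le3$, we get
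\[
R_i\ \le\ 2c\,e^{4rT_i}\ \le\ 2c\,e^{12\rho}\ =\ \tfrac18 .
\]
Now~\eqref{eq:gronwall} and $r\ge\frac34$ give $y_i<\frac14$ and $T_i\le2$, which proves the claim.

Finally, $R_i\le\frac18$ and~\eqref{eq:gronwall} imply $i<2/c$. Hence we stop after at most $\lceil2/c\rceil$ stages.
\end{proof}

\end{document}
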